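\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\upshape(\roman{enumi})}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Periodic points of birational surface maps]{An elementary proof of the density of periodic points for birational surface maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
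We give a short proof of Xie's classification of the birational surface maps with a Zariski dense set of non-critical periodic points. When the first dynamical degree is greater than one, the proof uses linear algebra, the Riemann--Roch theorem and dimension theory. It needs neither Hrushovski's twisted Lang--Weil estimate nor the semi-continuity of the dynamical degree.
\end{abstract}

\maketitle

\section{Introduction}

Fakhruddin \cite{Fa} showed how a theorem of Hrushovski \cite{Hr} on the Frobenius map produces periodic points over arbitrary algebraically closed fields. With this method, Xie \cite{X1} determined which birational maps of surfaces have a Zariski dense set of periodic points. The aim of this article is to give a simpler proof of his result.

We first fix the terminology. Let $f$ be a birational self-map of a smooth projective surface $X$, and let $L$ be an ample line bundle. Put
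$$d_n=\deg_L(f^n)=((f^n)^*L\cdot L).$$
The \emph{first dynamical degree} is $\lambda_1(f)=\lim d_n^{1/n}\geq 1$. This limit exists and depends neither on $L$ nor on the birational model \cite{DF,BC}. On a singular surface it is computed on a desingularization. A periodic point is \emph{non-critical} if $f$ is defined and is a local isomorphism at each point of its orbit. We write $\sP$ for the set of these points.

\begin{thm}[Xie]\label{class}
Let $f$ be a birational self-map of a smooth projective surface over an algebraically closed field whose characteristic is not $2$ or $3$. Exactly one of the following holds, where $c$ denotes a positive constant.
\begin{enumerate}
\item $\lambda_1(f)>1$. In this case $\sP$ is Zariski dense.
\item $d_n\sim cn$. In this case $\sP$ is Zariski dense if and only if some iterate of $f$ preserves a rational fibration and acts trivially on its base.
\item $d_n\sim cn^2$. In this case $\sP$ is Zariski dense if and only if some iterate of $f$ preserves an elliptic fibration and acts trivially on its base.
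\item $(d_n)$ is bounded. In this case $\sP$ is Zariski dense if and only if $f$ has finite order.
\end{enumerate}
\end{thm}

The heart of the theorem is (i). It holds in every characteristic and on singular surfaces, and the whole orbit can be kept inside a given open set.

\begin{thm}[Xie]\label{main}
Let $f$ be a birational self-map of a projective surface $X$ over an algebraically closed field, with $\lambda_1(f)>1$. Then every nonempty open subset of $X$ contains the orbit of a non-critical periodic point. In particular $\sP$ is Zariski dense.
\end{thm}

The proof of density in \cite{X1} reduces $f$ to a finite field, and rests on three substantial results. Hrushovski's estimate provides periodic points of the reduction. The lower semi-continuity of $\lambda_1$, obtained from an action on an infinite dimensional hyperbolic space, provides a reduction with $\lambda_1>1$. A theorem of Cantat \cite{Ca} then shows that this reduction has finitely many periodic curves. A second proof, valid for cohomologically hyperbolic maps in any dimension and giving the statement about open sets, is in \cite{X2}. It replaces the hyperbolic space and Cantat's theorem by inequalities between intersection numbers, but still uses semi-continuity and Hrushovski's estimate. In characteristic zero, pluripotential theory gives finer results, including the asymptotic number of isolated periodic points; see \cite{DDG,Li}.

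Our proof also passes through a finite field, and it ends with Fakhruddin's argument for lifting an isolated periodic point. It uses none of the three results above.

To see that periodic points are isolated, we choose $n$ with $d_{2n}\geq 6d_n$. By Riemann--Roch, a multiple of
$$L-3(f^n)^*L+(f^{2n})^*L$$
has a nonzero section on a blowup of $X$. Adding up degrees along a cycle of curves shows that the section must vanish on one of them. The section survives reduction, so we never have to estimate the dynamical degree of the reduced map. Divisors of this shape were used by Wang \cite{Wa}, Matsuzawa--Wang \cite{MW} and Xie \cite{X2}. Our change is to specialize one section in place of the dynamical degree.

The main simplification concerns the existence of periodic points over a finite field. We give a direct proof of the required case of Hrushovski's theorem. Here $\Fr_q$ is the map raising all coordinates to the power $q$.

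\begin{thm}[Hrushovski]\label{finite}
Let $X$ be a geometrically integral projective variety over a finite field $\kappa$. Let $U\subseteq X$ be a nonempty open set and $f:U\to X$ a dominant morphism, both defined over $\kappa$. For every sufficiently large power $q$ of $\#\kappa$, there is a point $x\in U(\overline\kappa)$ with $f(x)=\Fr_q(x)$.
\end{thm}

The proofs in \cite{Hr,Va,SV} apply to general correspondences, and use \'etale cohomology and Deligne's purity theorem. Borisov and Sapir \cite{BS} found an elementary proof for polynomial maps of affine space. We borrow their device for passing from an ideal to its radical. Their other step is particular to polynomial rings, and we replace it by the computation of the trace of an operator which is essentially of rank one. The notion of trace comes from Anderson \cite{An}, and its vanishing on commutators is in the spirit of Tate \cite{Ta}. As far as we know, this proof of Theorem \ref{finite} is new.

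For Theorem \ref{main} we quote only the basic properties of $\lambda_1$ recalled above, the resolution of singularities of surfaces, and textbook algebraic geometry. For the remaining cases of Theorem \ref{class} we start, as \cite{X1} does, from the description of degree growth due to Gizatullin and Diller--Favre (Theorem \ref{growth}).

The article has five sections. Section \ref{notation} fixes the notation. Section \ref{algebra} contains the algebraic form of Theorem \ref{finite}. In Section \ref{case1} we prove Theorems \ref{finite} and \ref{main}. In Section \ref{case2} we treat the maps with $\lambda_1=1$ and complete the proof of Theorem \ref{class}.

\section{Background and notation}\label{notation}

We denote by $\bk$ an algebraically closed field, of any characteristic except in Section \ref{case2}. Line bundles are written additively.

\subsection{Degrees}
Let $X,L,f$ and $d_n$ be as in the introduction. Suppose that $Y$ is a smooth projective surface and that $\pi,\pi':Y\to X$ are surjective morphisms with $\pi'=f^n\circ\pi$. The bundles $\pi'^*L$ and $\pi^*(f^n)^*L$ differ by a divisor contracted by $\pi$, so the projection formula gives
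\begin{equation}\label{proj}
(\pi'^*L\cdot\pi^*L)=\deg(\pi)\,d_n.
\end{equation}

\subsection{Cycles in open sets}
Let $f$ be a birational self-map of a surface $X$, and let $U$ be a nonempty open set on which $f$ is regular. For $N\geq1$ we set
$$U_N=\{x\in U\mid f(x),\dots,f^{N-1}(x)\in U\}.$$
This is a nonempty open set on which $f^N$ is regular. A \emph{cycle} is the orbit of a periodic point.

\begin{defi}
We say that $f$ \emph{has enough cycles} if every such $U$ contains a cycle.
\end{defi}

We may always shrink $U$ so that $f|_U$ is an open immersion. So if $f$ has enough cycles, every nonempty open set contains a non-critical cycle, and $\sP$ is Zariski dense.

\begin{lem}\label{descent}
Let $\rho:Y\dashrightarrow X$ be a dominant rational map of surfaces, and let $g$ be a birational self-map of $Y$ such that $\rho\circ g=f^N\circ\rho$ for some $N\geq1$. If $g$ has enough cycles, then so does $f$.
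\end{lem}

\begin{proof}
Given $U$, choose a nonempty open set $V\subseteq Y$ on which $g$ and $\rho$ are regular and such that $\rho(V)\subseteq U_N$. The image of a cycle of $g$ in $V$ is a cycle of $f^N$ in $U_N$. It is therefore part of a cycle of $f$ in $U$.
\end{proof}

\section{Traces and the Frobenius map}\label{algebra}

Let $\kappa$ be a field with $q_0$ elements. In this section $q$ always denotes a power $q_0^e$ with $e\geq1$. Let $A$ be a finitely generated $\kappa$-algebra which is a domain, and assume that $\kappa$ is algebraically closed in $K=\Frac A$. Let $\phi:A\to A$ be an injective homomorphism of $\kappa$-algebras, and define the ideal
$$I_q=(\phi(u)-u^q\mid u\in A).$$

\begin{thm}\label{radical}
If $h\in A$ is nonzero, then $h\notin\sqrt{I_q}$ for all sufficiently large $q$.
\end{thm}

Fix generators $x_1,\dots,x_\nu$ of $A$. For $u\in A$, let $\deg u$ be the least degree of a polynomial in the $x_j$ which represents $u$, with $\deg 0=0$. The $\kappa$-vector spaces $A_m=\{u\mid \deg u\leq m\}$ are finite dimensional. We have $\deg(uv)\leq\deg u+\deg v$, and there is an integer $d\geq 1$ such that $\deg\phi(u)\leq d\deg u$ for all $u$.

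\subsection{$q^{-1}$-linear maps}
An additive map $\psi:A\to A$ is \emph{$q^{-1}$-linear} if $\psi(u^qv)=u\psi(v)$ for all $u,v$. Such a map is $\kappa$-linear. The composite of a $q^{-1}$-linear map and a $(q')^{-1}$-linear map is $(qq')^{-1}$-linear.

Dividing exponents by $q$, we can write every $u\in A$ as
\begin{equation}\label{digits}
u=\sum_{0\leq\alpha_1,\dots,\alpha_\nu<q}u_\alpha^q\,x^\alpha,\qquad \deg u_\alpha\leq \frac{\deg u}{q}.
\end{equation}
Then $\psi(u)=\sum u_\alpha\psi(x^\alpha)$. Hence there is a constant $C_\psi$ such that
\begin{equation}\label{contract}
\deg\psi(u)\leq\frac{\deg u}{q}+C_\psi\qquad\text{for all }u\in A.
\end{equation}

\begin{lem}\label{separate}\
\begin{enumerate}
\item There are finitely many $q_0^{-1}$-linear maps $\theta_1,\dots,\theta_s:A\to A$ whose kernels have zero intersection.
\item Let $c_1,\dots,c_r\in A$ be linearly independent over $\kappa$. For some $q$, there are a nonzero $w\in A$ and $q^{-1}$-linear maps $\psi_1,\dots,\psi_r:A\to A$ with $\psi_i(c_j)=\delta_{ij}w$.
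\end{enumerate}
\end{lem}

\begin{proof}
The field $K$ is finite over its subfield $K^q$ of $q$-th powers. Given a basis $(b_i)$ of this extension, define $\ell_i:K\to K$ by $u=\sum\ell_i(u)^qb_i$. These maps are $q^{-1}$-linear, their kernels have zero intersection, and $\ell_i(b_j)=\delta_{ij}$. Let $w$ be a common denominator of the finitely many elements $\ell_i(x^\alpha)$, with $\alpha$ as in \eqref{digits}. Then $w\ell_i(A)\subseteq A$. Taking $q=q_0$ proves (i).

For (ii) it remains to show that $c_1,\dots,c_r$ are independent over $K^q$ for some $q$, since they can then be completed to a basis. Observe first that $\bigcap_qK^q=\kappa$. Indeed, an element $t_1\in K\setminus\kappa$ belongs to a transcendence basis $t_1,\dots,t_l$. A $q$-th root of $t_1$ has degree $q$ over $\kappa(t_1,\dots,t_l)$, so it is not in $K$ when $q>[K:\kappa(t_1,\dots,t_l)]$.

By induction on $r$, we may assume that $c_1,\dots,c_{r-1}$ are independent over $K^q$ for some $q$, hence for all larger $q$. If $c_1,\dots,c_r$ were dependent over every $K^q$, we would have $c_r=\sum_{j<r}a_jc_j$ with $a_j\in K^q$ for each large $q$. By uniqueness the $a_j$ do not depend on $q$. So they lie in $\kappa$, which is a contradiction.
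\end{proof}

\subsection{Traces}
Call a $\kappa$-linear map $T:A\to A$ \emph{contracting} if $T(A_m)\subseteq A_{m-1}$ for all large $m$. The trace of $T|_{A_m}$ is then independent of $m$ for $m$ large, and we denote it by $\Tr T$. It is additive in $T$.

\begin{lem}\label{trace}
Let $\psi$ be $q^{-1}$-linear, with $q>d$. For each $a\in A$, the map
$$T_a:v\longmapsto\psi(a\,\phi(v))$$
is contracting. If $a\in I_q$, then $\Tr T_a=0$.
\end{lem}

\begin{proof}
By \eqref{contract} we have $\deg T_a(v)\leq (d/q)\deg v+O(1)$, so $T_a$ is contracting. Let $u\in A$ have degree $\delta$, and write $u$ also for multiplication by $u$. Then
$$T_{a\phi(u)}=T_a\circ u,\qquad T_{au^q}=u\circ T_a.$$
For large $m$ we have linear maps $u:A_m\to A_{m+\delta}$ and $T_a:A_{m+\delta}\to A_m$, and their two composites have the same trace. Thus the additive function $a\mapsto\Tr T_a$ vanishes on all elements $a(\phi(u)-u^q)$, and hence on $I_q$.
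\end{proof}

\begin{pro}\label{ideal}
If $c\in A$ is nonzero, then $c\notin I_q$ for all sufficiently large $q$.
\end{pro}

\begin{proof}
We shall construct $\psi$ such that $v\mapsto\psi(c\,\phi(v))$ has nonzero trace. Take $\theta_1,\dots,\theta_s$ as in Lemma \ref{separate}(i). By \eqref{contract} there is an integer $M\geq0$ with $\deg\theta_j(u)\leq(\deg u+M)/2$ for all $j$ and $u$. Every composite $\Theta$ of $e$ of these maps therefore satisfies
\begin{equation}\label{word}
\deg\Theta(u)\leq 2^{-e}\deg u+M.
\end{equation}

Let $v_1,\dots,v_r$ be a basis of $A_M$. As $\phi$ is injective and $A$ is a domain, the elements $c\,\phi(v_j)$ are independent over $\kappa$. Lemma \ref{separate}(ii) gives a power $q_1$ of $q_0$, an element $w\neq0$ and $q_1^{-1}$-linear maps $\psi_i$ with
$$\psi_i(c\,\phi(v_j))=\delta_{ij}w.$$
Choose $B$ such that $\deg\psi_i(c\,\phi(v))\leq B(\deg v+1)$ for all $i$ and $v$.

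Now let $q=q_1q_0^e$, where $e$ is any integer so large that $q>d$ and $2^e>B(M+2)$. Choosing its factors one at a time, we find a composite $\Theta$ of $e$ maps $\theta_j$ with $\Theta(w)\neq0$. The maps $\Theta\circ\psi_i$ are $q^{-1}$-linear. Put
$$S_i(v)=\Theta\big(\psi_i(c\,\phi(v))\big).$$
For $m>M$ and $v\in A_m$, inequality \eqref{word} gives
$$\deg S_i(v)<\frac{m+1}{M+2}+M\leq m.$$
So $S_i(A_m)\subseteq A_{m-1}$ for all $m>M$. In particular $S_i$ preserves $A_M$, and $\Tr S_i$ is the trace of $S_i|_{A_M}$.

On $A_M$ we have $S_i(v_j)=\delta_{ij}\Theta(w)$. Hence $\Theta(w)$ lies in $A_M$, and $\Tr S_i$ is its $i$-th coordinate:
$$\Theta(w)=\sum_{i=1}^r(\Tr S_i)\,v_i.$$
Since $\Theta(w)\neq0$, one of these traces is nonzero. By Lemma \ref{trace}, $c\notin I_q$.
\end{proof}

\subsection{Proof of Theorem \ref{radical}}
The idea of this step is taken from \cite[Section 3]{BS}. Let $l=\dim A$. The elements $h,\phi(h),\dots,\phi^l(h)$ are algebraically dependent, so there is a relation
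$$\sum_{\alpha\in\Lambda}b_\alpha\prod_{i=0}^l\phi^i(h)^{\alpha_i}=0,\qquad b_\alpha\in\kappa^\times,$$
where $\Lambda\subseteq\mathbb{Z}_{\geq0}^{l+1}$ is finite and nonempty. Put $\alpha(q)=\sum\alpha_iq^i$. Let $\beta$ be the least element of $\Lambda$ for the lexicographic order, read from the last entry. If $q$ exceeds all the exponents, then $\beta(q)<\alpha(q)$ for every other $\alpha\in\Lambda$. The element
$$c=\prod_{i=0}^l\phi^i(h)^{\beta_i}$$
is nonzero and does not depend on $q$.

Modulo $I_q$ we have $\phi^i(h)\equiv h^{q^i}$. Thus $c\equiv h^{\beta(q)}$, and the relation becomes
$$c\,(b_\beta+hu)\equiv0\pmod{I_q}$$
for some $u\in A$. If $h$ is nilpotent modulo $I_q$, then $b_\beta+hu$ is a unit modulo $I_q$, and so $c\in I_q$. Proposition \ref{ideal} excludes this for large $q$. \qed

\section{The case $\lambda_1>1$}\label{case1}

\subsection{The case of finite fields}
A rational self-map of a projective variety lifts to a regular self-map of the affine cone. We apply Theorem \ref{radical} to this lift.

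\begin{proof}[Proof of Theorem \ref{finite}]
Embed $X$ in $\PP^r_\kappa$, and let $A$ be its homogeneous coordinate ring, with generators $x_0,\dots,x_r$. Then $\Frac A\simeq\kappa(X)(t)$. Since $X$ is geometrically integral, $\kappa$ is algebraically closed in this field.

Write $f=[F_0:\dots:F_r]$, where the $F_i\in A$ are homogeneous of the same positive degree and, say, $F_0\neq0$. As $f$ is dominant, a homogeneous polynomial $G$ satisfies $G(F_0,\dots,F_r)=0$ in $A$ if and only if $G$ vanishes on $X$. So $x_i\mapsto F_i$ defines an injective endomorphism $\phi$ of $A$.

Choose a nonzero homogeneous multiple $h$ of $F_0$ which vanishes on $X\setminus U$. For large $q$, Theorem \ref{radical} and the Nullstellensatz give a $\overline\kappa$-point $\xi=(\xi_0,\dots,\xi_r)$ of the cone such that
$$h(\xi)\neq0\qquad\text{and}\qquad F_i(\xi)=\xi_i^q\quad\text{for all }i.$$
The point $x=[\xi]$ lies in $U$, and $f(x)=\Fr_q(x)$.
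\end{proof}

The map $\Fr_q$ preserves $U(\overline\kappa)$ and commutes with $f$. So the point just found satisfies $f^j(x)=\Fr_q^j(x)\in U$ for all $j\geq0$. Its coordinates lie in a finite field, hence \emph{$x$ belongs to a cycle of $f$ contained in $U$}.

\subsection{Invariant curves}
The following data exclude curves of periodic points, and they are easy to specialize.

\begin{defi}\label{barrier}
Let $X$ be a projective surface over a field, $L$ an ample line bundle, $U\subseteq X$ a nonempty open set and $f:U\to X$ an open immersion. A \emph{barrier} on $U$ consists of integers $m,n\geq1$, a projective scheme $Y$, morphisms $\sigma:U\to Y$ and $\pi_0,\pi_1,\pi_2:Y\to X$, and a section
$$s\in H^0\big(Y,\,m(\pi_0^*L-3\pi_1^*L+\pi_2^*L)\big),$$
such that $\sigma^*s$ vanishes nowhere and $\pi_i\circ\sigma=f^{in}$ on $U_{2n}$ for $i=0,1,2$.
\end{defi}

\begin{lem}\label{exists}
Let $f$ be a birational self-map of a smooth projective surface $X$ over $\bk$, with $\lambda_1(f)>1$. Then every sufficiently small nonempty open set $U$ carries a barrier.
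\end{lem}

\begin{proof}
Since $(d_{2n}/d_n)^{1/n}\to\lambda_1(f)>1$, we can fix $n\geq1$ with $d_{2n}\geq6d_n$. Choose a composite of point blowups $\pi_0:Y\to X$ such that $\pi_1=f^n\circ\pi_0$ and $\pi_2=f^{2n}\circ\pi_0$ are morphisms. Put $L_i=\pi_i^*L$ and $D=L_0-3L_1+L_2$. By \eqref{proj} we have $(L_i\cdot L_j)=d_{|i-j|n}$, so
$$(D^2)=11d_0-12d_n+2d_{2n}>0,\qquad (D\cdot L_0)=d_0-3d_n+d_{2n}>0.$$
For large $m$, the divisor $K_Y-mD$ has negative intersection with the nef class $L_0$. Thus $h^2(mD)=h^0(K_Y-mD)=0$, and Riemann--Roch gives
$$h^0(mD)\geq\tfrac12m^2(D^2)+O(m)>0.$$
Let $s$ be a nonzero section of $mD$. It suffices to take $U$ so small that $f|_U$ is an open immersion, $\sigma=\pi_0^{-1}$ is regular on $U$, and $\sigma^*s$ has no zero in $U$.
\end{proof}

\begin{lem}\label{isolated}
If $U$ carries a barrier, then for every $N\geq1$ the fixed locus $Z$ of $f^N:U_N\to X$ is finite.
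\end{lem}

\begin{proof}
We may assume that the ground field is algebraically closed. Note that $f(Z)\subseteq Z$, so that $Z\subseteq U_j$ for all $j$. Suppose that $Z$ contains an irreducible curve. Let $C$ be its smooth projective model and $\gamma:C\dashrightarrow Z$ the natural map. The rational maps $f^{jn}\circ\gamma$ extend to morphisms $\gamma_j:C\to X$. The integers $a_j=\deg\gamma_j^*L$ satisfy
$$a_j\geq0,\qquad a_0>0,\qquad a_{j+N}=a_j.$$
Likewise $\sigma\circ\gamma_j$ extends to a morphism $\eta_j:C\to Y$, with $\pi_i\circ\eta_j=\gamma_{j+i}$ and $\eta_j^*s\neq0$. A line bundle with a nonzero section has nonnegative degree, so
$$a_j-3a_{j+1}+a_{j+2}\geq0.$$
Summing over $j=0,\dots,N-1$ gives $-\sum_{j<N}a_j\geq0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We must show that $f$ has enough cycles. By resolution of singularities and Lemma \ref{descent}, we may assume that $X$ is smooth. Fix an ample $L$ and a nonempty open set $U$. By Lemma \ref{exists}, after shrinking $U$ we may assume that $f|_U$ is an open immersion and that $U$ carries a barrier.

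All these data are defined over a finitely generated subring $R$ of $\bk$. After enlarging $R$ we obtain, by the usual spreading out \cite[\S\S8, 9, 17]{EGA}:
\begin{itemize}
\item a smooth projective $R$-scheme $\sX$ whose fibers are geometrically integral surfaces, with a relatively ample model of $L$;
\item an open set $\sU\subseteq\sX$ meeting every fiber, and an open immersion $f:\sU\to\sX$ over $R$;
\item a projective model of $Y$ and models of $\sigma,\pi_i,s$, for which the two conditions of Definition \ref{barrier} hold over $R$.
\end{itemize}

Let $\fm$ be any maximal ideal of $R$. The field $\kappa=R/\fm$ is finite. By Theorem \ref{finite} and the remark after its proof, $\sU(\overline\kappa)$ contains a cycle, of length $N$ say. Let $\sZ\subseteq\sU_N$ be the inverse image of the diagonal under
$$(\id,f^N):\sU_N\longrightarrow\sX\times_R\sX.$$
Its fiber $\sZ_\kappa$ is nonempty. It is finite by Lemma \ref{isolated}, because $\sU_\kappa$ carries a barrier. Pick $x\in\sZ_\kappa$.

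We lift $x$ by the dimension argument of \cite[Theorem 5.1]{Fa}. Recall that a local homomorphism $(S,\mathfrak n)\to S'$ of noetherian local rings satisfies $\dim S'\leq\dim S+\dim S'/\mathfrak nS'$, with equality if it is flat \cite[Theorem 15.1]{Ma}. Thus $\dim\sO_{\sX,x}=\dim R_\fm+2$. Since $\sX$ is smooth of relative dimension two, the diagonal is locally defined by two equations, and so is $\sZ$. By Krull's principal ideal theorem,
$$\dim\sO_{\sZ,x}\geq\dim R_\fm.$$
If a nonzero element $a\in R$ vanished in $\sO_{\sZ,x}$, we would get
$$\dim\sO_{\sZ,x}\leq\dim R_\fm/(a)+\dim\sO_{\sZ_\kappa,x}<\dim R_\fm,$$
because $R$ is a domain and $\sZ_\kappa$ is finite. So $R\to\sO_{\sZ,x}$ is injective, and the generic fiber of $\sZ$ is nonempty. Therefore $\sZ\otimes_R\bk$ has a $\bk$-point. This is a fixed point of $f^N$ in $U_N$, and its orbit is a cycle in $U$. \qed

\section{The case $\lambda_1=1$}\label{case2}

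In this section the characteristic of $\bk$ is not $2$ or $3$, and $f$ is a birational self-map of a smooth projective surface $X$ over $\bk$. Replacing $L$ by a multiple only rescales $(d_n)$, so we assume that $X\subseteq\PP^r$ and $L=\sO_X(1)$.

A \emph{rational} (resp.\ \emph{elliptic}) \emph{fibration} is a dominant rational map $\pi:X\dashrightarrow B$ to a smooth projective curve, whose generic fiber is birational to a smooth, geometrically integral projective curve of genus $0$ (resp.\ $1$). A map $g$ \emph{preserves} it if $\pi\circ g=\bar g\circ\pi$ for an automorphism $\bar g$ of $B$. We quote the following theorem; for positive characteristic see also \cite{BC} and \cite[\S2.2]{XY}.

\begin{thm}[\cite{Gi,DF}]\label{growth}
If $\lambda_1(f)=1$, then one of the following holds, with $c>0$.
\begin{enumerate}
\item The sequence $(d_n)$ is bounded.
\item $d_n\sim cn$, and an iterate of $f$ preserves a rational fibration.
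\item $d_n\sim cn^2$, and an iterate of $f$ preserves an elliptic fibration.
\end{enumerate}
\end{thm}

\subsection{The bounded case}

\begin{pro}\label{bounded}
If $(d_n)$ is bounded and $\sP$ is Zariski dense, then $f$ has finite order.
\end{pro}

\begin{proof}
Choose an integer $M$ with $d_0+d_n\leq M$ for all $n$, and a finite linear projection $p:X\to\PP^2$. The set $p(\sP)$ is dense, and the forms of degree $M$ form a finite dimensional space. So there is a finite set $S\subseteq\sP$ such that $p(S)$ lies on no plane curve of degree at most $M$. Let $n\geq1$ be a common period of the points of $S$.

If $f^n\neq\id$, one of the sections $x_i\,(f^n)^*x_j-x_j\,(f^n)^*x_i$ of $L+(f^n)^*L$ is nonzero. Its divisor $D$ contains $S$. Then $p_*D$ is a plane curve of degree $(D\cdot L)=d_0+d_n\leq M$ containing $p(S)$, a contradiction.
\end{proof}

\subsection{Invariant fibrations}\label{fibrations}
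Suppose that $g=f^N$ preserves a rational or elliptic fibration $\pi:X\dashrightarrow B$.

\begin{lem}\label{base}
If $\sP$ is Zariski dense, then $\bar g$ has finite order.
\end{lem}

\begin{proof}
Only finitely many cycles meet the finite indeterminacy set of $\pi$. The other cycles are still dense, and they project to infinitely many periodic points of $\bar g$. So some power of $\bar g$ has more than $2\,\mathrm{genus}(B)+2$ fixed points, and is therefore the identity.
\end{proof}

For the converse, assume from now on that $\bar g=\id$. Choose a finite extension $K=\bk(C)$ of $\bk(B)$, with $C$ a smooth projective curve, over which the smooth model of the generic fiber has a rational point. Let $E$ be the resulting curve over $K$. It is either $\PP^1_K$ or an elliptic curve. The map $g$ induces a $K$-automorphism of $E$, which we also call $g$. Over a dense open set $C^\circ\subseteq C$, the pair $(E,g)$ extends to a family of smooth irreducible projective curves $E_t$ with automorphisms $g_t$.

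The field $F=K(E)$ is a finite extension of $\bk(X)$. We call a sequence in $F$ \emph{bounded} if all its terms are quotients of elements of one finite dimensional $\bk$-subspace of $F$.

\begin{lem}\label{fibers}\
\begin{enumerate}
\item If $g_t$ has finite order for infinitely many $t\in C^\circ$, then $f$ has enough cycles.
\item Let $S$ be a set of positive integers. If $((g^n)^*z)_{n\in S}$ is bounded for each $z$ in a set of generators of the field $F$ over $K$, then $(d_{Nn})_{n\in S}$ is bounded.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A nonempty open set $V$ of the total space of the family meets all but finitely many $E_t$. So it meets one on which $g_t$ has finite order. As $E_t\setminus V$ is finite, $V$ contains a cycle of $g_t$. Now apply Lemma \ref{descent}.

(ii) Sums, products and quotients of bounded sequences are bounded, and $g^*$ fixes $K$. So $((g^n)^*z)_{n\in S}$ is bounded for every $z\in F$, and in particular for the affine coordinates of $X$. Let $Y$ be a smooth projective model of $F$ with a morphism $\rho:Y\to X$. Clearing denominators, we find a divisor $H$ on $Y$ such that for every $n\in S$ the map $f^{Nn}\circ\rho=\rho\circ g^n$ is given by $r+1$ sections of $\sO_Y(H)$.

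Let $\epsilon:Y'\to Y$ be a composite of blowups on which this map becomes a morphism $\pi'$. Then $\epsilon^*H-\pi'^*L$ is effective. Intersecting it with the nef class $\epsilon^*\rho^*L$ and using \eqref{proj}, we get $\deg(\rho)\,d_{Nn}\leq(H\cdot\rho^*L)$.
\end{proof}

\subsection{The linear growth case}
Here we use the same invariant $\tau$ as \cite{X1}.

\begin{pro}\label{linear}
If $d_n\to\infty$ and $E=\PP^1_K$, then $f$ has enough cycles.
\end{pro}

\begin{proof}
Represent $g$ by a matrix $M\in\mathrm{GL}_2(K)$, and put $\tau=(\Tr M)^2/\det M$. Suppose that $\tau\in\bk$. If $\tau=0$, then $g^2=\id$. Otherwise we rescale $M$ so that $\Tr M=1$. Then $\det M\in\bk$, and by Cayley--Hamilton all powers of $M$ lie in $\bk I+\bk M$. In both cases $(d_{Nn})$ is bounded by Lemma \ref{fibers}(ii), contrary to the hypothesis.

So $\tau$ is a nonconstant function on $C$. Shrink $C^\circ$ so that $M$ is regular and invertible on it. Since $\tau(C^\circ)$ omits only finitely many values, there are infinitely many $t\in C^\circ$ with $\tau(t)=2+\zeta+\zeta^{-1}$ for some root of unity $\zeta\neq1$. For such $t$ the eigenvalues of $M(t)$ are distinct and have ratio $\zeta^{\pm1}$, so $g_t$ has finite order. We conclude by Lemma \ref{fibers}(i).
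\end{proof}

\subsection{The quadratic growth case}
As in \cite{X1}, the point is that each fiber makes a bounded contribution to the degree. We read this from the formal group, in the way familiar from elliptic divisibility sequences.

We use the following facts \cite[IV.1, IV.2.3, VII.2.2]{Si}. Consider a minimal Weierstrass equation over a field which is complete for a discrete valuation $v$. The origin and the points with $v(x)<0$ form a subgroup $E_1$. On $E_1$ the parameter $z=-x/y$ satisfies $v(x)=-2v(z)$, and multiplication by $\ell$ is given by a power series $\ell z+\cdots$ with integral coefficients. In particular, if $v(\ell)=0$, then
\begin{equation}\label{formal}
v(x(\ell Q))=v(x(Q))\qquad\text{for all nonzero }Q\in E_1.
\end{equation}

\begin{pro}\label{quadratic}
If $d_n\to\infty$ and $E$ is an elliptic curve, then $f$ has enough cycles.
\end{pro}

\begin{proof}
Write $E$ as $y^2=x^3+ax+b$, and shrink $C^\circ$ so that this equation defines the family $(E_t)$. The translations have finite index in the automorphism group of the curve $E$ \cite[III.4, III.10.1]{Si}. After replacing $N$ by a multiple, we may thus assume that $g$ is the translation by a point $Q\in E(K)$. By Lemma \ref{fibers}(i), it is enough to show that $Q_t\in E_t$ is a torsion point for infinitely many $t$.

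Suppose not, and shrink $C^\circ$ so that no $Q_t$ is torsion. Then for $n\geq1$ the point $nQ$ is nonzero, and $x(nQ)\in K$ has no pole on $C^\circ$. Let $S$ be the set of primes different from the characteristic, and let $v$ be the valuation at one of the finitely many points of $C\setminus C^\circ$. We claim that $v(x(\ell Q))$ is bounded below for $\ell\in S$.

A substitution $(x,y)\mapsto(u^2x,u^3y)$ makes the equation minimal at $v$ and changes these valuations by a constant. If $Q\in E_1$, the claim follows from \eqref{formal}. If $Q\notin E_1$, then $\ell Q\in E_1$ for at most one prime $\ell$, and $v(x(\ell Q))\geq0$ for all the others. This proves the claim.

The functions $x(\ell Q)$, $\ell\in S$, therefore have their poles bounded by a fixed divisor of $C$. By the equation of $E$, the same holds for $y(\ell Q)$. So both sequences are bounded. The addition formula expresses $(g^\ell)^*x$ and $(g^\ell)^*y$ as fixed rational functions of $x$, $y$, $x(\ell Q)$ and $y(\ell Q)$, so these are bounded too. By Lemma \ref{fibers}(ii), $(d_{N\ell})_{\ell\in S}$ is bounded. This contradicts $d_n\to\infty$.
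\end{proof}

\subsection{Proof of Theorem \ref{class}}
The four cases are mutually exclusive, and they are exhaustive by Theorem \ref{growth}. Case (i) follows from Theorem \ref{main}.

In cases (ii) and (iii), Theorem \ref{growth} gives a fibration of the stated type preserved by an iterate of $f$. If $\sP$ is dense, a further iterate acts trivially on the base by Lemma \ref{base}. The converse is Proposition \ref{linear} in case (ii) and Proposition \ref{quadratic} in case (iii).

In case (iv), one implication is Proposition \ref{bounded}. Conversely, suppose that $f^N=\id$, and let $U$ be a nonempty open set on which $f$ is an open immersion. Then $U_N\subseteq\sP$, so $\sP$ is dense. \qed

\end{document}
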